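\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dv}{div}

\title{{\bf Well-posedness of Quasilinear Parabolic Equations with Fluxes Measurable in the Unknown}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the $L^1$-contraction principle for the homogeneous Dirichlet problem for $\partial_t b(u)=\dv a(u,\nabla u)+f$, where $a(s,\cdot)$ is monotone for each $s$. Apart from its convective part $a(s,0)$, which is continuous, the flux is only measurable in $s$, and no growth condition is imposed. For finite energy solutions this removes the H\"older and Lipschitz type conditions from the uniqueness theorems of Otto and of Carrillo and Wittbold. For coercive fluxes and $b(s)=s$ we also construct solutions. In particular, the parabolic $p(u)$-Laplace equation and its resolvent equation have a unique entropy solution, in every dimension and for every Borel exponent with $1<\inf p\le\sup p<\infty$.
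\end{abstract}

\section{Main results}

Let $\Omega\subset\R^d$ $(d\ge1)$ be a bounded Lipschitz domain, $T>0$ and $Q=(0,T)\times\Omega$. Points of $\R\times\R^d$ are written $z=(t,x)$, and $\nabla$, $\dv$ act on $x$. We study the problem
\begin{equation}\label{eq}
\begin{split}
&\partial_t b(u)=\dv a(u,\nabla u)+f\quad\text{in }Q,\\
&u=0\ \text{ on }(0,T)\times\partial\Omega,\qquad b(u)|_{t=0}=b(u_0),
\end{split}
\end{equation}
where $b:\R\to\R$ is continuous and nondecreasing and $a:\R\times\R^d\to\R^d$. We split the flux into a convective and a diffusive part,
$$F(s):=a(s,0),\qquad a_0(s,\xi):=a(s,\xi)-F(s).$$
After subtracting constants we may assume $b(0)=0$ and $F(0)=0$.

The basic existence theory for (\ref{eq}) is due to J.L.~Lions \cite{Li69} and to Alt and Luckhaus \cite{AL83}. It combines compactness in $u$ with monotonicity in $\nabla u$, and it needs no modulus of continuity of $a(s,\xi)$ in $s$. The uniqueness theory asks for more. Otto \cite{Ot96} proved the $L^1$-contraction principle for uniformly monotone fluxes that satisfy a H\"older condition in $s$. Carrillo and Wittbold \cite{CW99} treated renormalized solutions under a Lipschitz type structure condition in $s$, which still allows a continuous convective term; see also Blanchard and Porretta \cite{BP05}. Rougher dependence on $s$ has been handled for special fluxes, notably $\nabla\beta(u)$ by Carrillo \cite{Ca99} and $A(u)\nabla u$ by Chen and Perthame \cite{CP03}. These two papers also cover hyperbolic degeneracy, which we do not consider.

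A further difficulty arises when the growth of the flux depends on the unknown. The model case is the $p(u)$-Laplacian,
$$a(s,\xi)=|\xi|^{p(s)-2}\xi .$$
Two solutions then lie in different energy spaces, so that one of them cannot be used to test the equation of the other. Moreover, smooth functions need not be dense in spaces with variable exponent \cite{Zh95}. Andreianov, Bendahmane and Ouaro \cite{ABO10} proved well-posedness of the stationary problem when $\inf p>d$, under regularity assumptions on $p$ and $\Omega$. Chipot and de Oliveira \cite{CO19} proved existence in the same range. The condition $\inf p>d$ makes stationary solutions H\"older continuous, so that the theory of variable exponent spaces applies. Evolution problems in which $p$ depends nonlocally on $u$ were studied in \cite{AS20}. As far as we know, well-posedness has remained open both for the stationary problem with $\inf p\le d$ and for the parabolic problem with a local exponent $p(u)$.

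We show that neither regularity in $s$ nor a fixed energy space is needed. The main observation is Lemma \ref{Llevel}. After the variables have been doubled, we do not estimate the diffusion term pointwise. We first integrate it over the level sets of the two solutions. In the limit, two gradients are compared only at points where the solutions take exactly the same value $s$, and monotonicity of $a(s,\cdot)$ is all that is used.

Our assumptions are the following, for all $s\in\R$ and $\xi,\eta\in\R^d$.
\begin{enumerate}
\item[$(H1)$] (Measurability) The map $a$ is Borel measurable, $a(s,\cdot)$ is continuous, and $F$ is continuous.

\item[$(H2)$] (Monotonicity on each level)
$$\big(a(s,\xi)-a(s,\eta)\big)\cdot(\xi-\eta)\ge0 .$$

\item[$(H3)$] (Coercivity) There is a continuous nondecreasing function $m$ on $[0,\infty)$, with $m(r)>0$ for $r>0$ and $m(r)\to\infty$ as $r\to\infty$, such that
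$$a_0(s,\xi)\cdot\xi\ge m(|\xi|)\,|\xi| .$$

\item[$(H4)$] (Boundedness) $F$ is bounded, and there is a continuous nondecreasing function $M$ on $[0,\infty)$ with $M(0)=0$ such that
$$|a_0(s,\xi)|\le M(|\xi|).$$
\end{enumerate}

\begin{rem}
(1) No relation between $m$ and $M$ is assumed, and $M$ may grow arbitrarily fast. The monotonicity need not be strict, and $a(s,\cdot)$ need not be a gradient.

(2) Conditions $(H3)$ and $(H4)$ are used only for existence.

(3) Since $a_0(s,0)=0$, condition $(H2)$ gives $a_0(s,\xi)\cdot\xi\ge0$.
\end{rem}

For a function $u$ with a weak spatial gradient we write
$$J_u:=a(u,\nabla u),\qquad j_u:=a_0(u,\nabla u),$$
and we put $F^*(s):=\max_{|r-s|\le1}|F(r)|$. Let $\cH$ be the set of nondecreasing $H\in C^1(\R)$ whose derivative has compact support. For $H\in\cH$ let
$$B_H(s):=\int_0^sH(r)\,db(r).$$

\begin{defn}\label{D}
Let $f\in L^1(Q)$, and let $u_0:\Omega\to\R$ be measurable with $b(u_0)\in L^1(\Omega)$. A function $u\in L^1(0,T;W_0^{1,1}(\Omega))$ is an \emph{entropy solution} of (\ref{eq}) if $b(u)$, $j_u$, $j_u\cdot\nabla u$ and $F^*(u)$ are integrable on $Q$ and
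\begin{equation}\label{ent}
\int_Q J_u\cdot\nabla\big(H(u)\phi\big)\le\int_Q\big(B_H(u)-B_H(u_0)\big)\partial_t\phi+\int_Q fH(u)\phi
\end{equation}
for all $H\in\cH$ and $0\le\phi\in C_c^\infty([0,T)\times\R^d)$ such that $H(0)=0$ or $\operatorname{supp}\phi\subset[0,T)\times\Omega$.
\end{defn}

Formally, (\ref{ent}) is obtained by testing (\ref{eq}) with $H(u)\phi$. The choices $H=\pm1$ show that an entropy solution is a distributional solution, that is,
\begin{equation}\label{weak}
\int_QJ_u\cdot\nabla\phi=\int_Q\big(b(u)-b(u_0)\big)\partial_t\phi+\int_Qf\phi,\qquad\phi\in C_c^\infty([0,T)\times\Omega).
\end{equation}

\begin{thm}\label{T1}
Assume $(H1)$--$(H4)$ and $b(s)=s$. For every $u_0\in L^2(\Omega)$ and $f\in L^2(Q)$, problem $(\ref{eq})$ has exactly one entropy solution. It belongs to $L^\infty(0,T;L^2(\Omega))$.
\end{thm}

\begin{rem}
(1) For fluxes with standard $p$-growth, every distributional solution in $L^p(0,T;W^{1,p}_0(\Omega))$ is an entropy solution (Lemma \ref{Lweak}). In that case uniqueness holds in the usual class of weak solutions.

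(2) For nonstandard growth, and for the $p(u)$-Laplacian in particular, we do not know whether (\ref{ent}) follows from (\ref{weak}) and finiteness of the energy. Our uniqueness statement then concerns entropy solutions.

(3) The uniqueness proof uses translations in $(t,x)$. It does not cover fluxes that depend explicitly on these variables.
\end{rem}

The uniqueness in Theorem \ref{T1} is a special case of the following comparison and stability result.

\begin{thm}\label{T2}
Assume $(H1)$ and $(H2)$, and let $b$ be continuous and nondecreasing. Let $u$ and $v$ be entropy solutions of $(\ref{eq})$ with data $(u_0,f)$ and $(v_0,g)$, and put
\begin{equation}\label{R}
S:=\one_{\{u>v\}}(f-g)+\one_{\{u=v\}}(f-g)^+ .
\end{equation}
Then, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{contr}
\int_\Omega\big(b(u(t))-b(v(t))\big)^+\le\int_\Omega\big(b(u_0)-b(v_0)\big)^++\int_0^t\!\!\int_\Omega S .
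\end{equation}
Consequently $b(u)$ is uniquely determined by the data and is nondecreasing in them, and
$$\|b(u(t))-b(v(t))\|_{L^1}\le\|b(u_0)-b(v_0)\|_{L^1}+\int_0^t\|f(\tau)-g(\tau)\|_{L^1}\,d\tau .$$
\end{thm}

Section 2 contains the proofs of both theorems. Section 3 treats elliptic-parabolic equations with standard growth, the $p(u)$-Laplacian, other nonstandard growth conditions and stationary problems.

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{T1}}

The argument has four steps.

Step 1: Approximate the flux by continuous, strongly monotone fluxes of linear growth.

Step 2: Estimate the total energy, and the energy carried by a given set of levels.

Step 3: Identify the limit flux by a pointwise version of Minty's argument.

Step 4: Deduce uniqueness from Theorem \ref{T2}, which is proved independently in Section 2.2.

\medskip

By the Scorza-Dragoni theorem \cite[Chapter VIII]{ET76} there are closed sets $C_1\subset C_2\subset\cdots\subset\R$ such that $a_0$ is continuous on $C_n\times\R^d$ and the sets $O_n:=\R\setminus C_n$ have finite measure tending to $0$. For $n\ge1$ let $a_n=a_0$ on $C_n\times\R^d$, and extend $a_n$ by affine interpolation in $s$ across each component of $O_n$. Then $a_n$ is continuous on $\R\times\R^d$. It is monotone in $\xi$ and satisfies the inequalities in $(H3)$ and $(H4)$, because these properties are preserved by convex combinations.

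\begin{lem}\label{Lui}
For every $\eps>0$ there is a constant $C_\eps$, independent of $n$, $s$ and $\xi$, such that $j=a_n(s,\xi)$ satisfies
$$|\xi|+|j|\le\eps\,j\cdot\xi+C_\eps .$$
\end{lem}

\begin{proof}
A bound of this form for $|\xi|$ follows from $(H3)$. If $j\ne0$ and $R>0$, monotonicity at the points $\xi$ and $Rj/|j|$ gives
$$R|j|\le j\cdot\xi+M(R)(R+|\xi|).$$
Divide by $R$, fix $R$ large, and then apply the bound for $|\xi|$.
\end{proof}

By Minty's theorem \cite{Mi62}, the map $\xi\mapsto\xi+\frac1na_n(s,\xi)$ has a $1$-Lipschitz inverse $R_n(s,\cdot)$ on $\R^d$. This inverse is continuous in $s$, since for $\xi=R_n(s,\zeta)$ we have
$$|R_n(s,\zeta)-R_n(s',\zeta)|\le\tfrac1n|a_n(s,\xi)-a_n(s',\xi)| .$$
Hence
$$Y_n(s,\zeta):=a_n(s,R_n(s,\zeta))+\tfrac1n\zeta$$
is continuous. It is Lipschitz and strongly monotone in $\zeta$, uniformly in $s$, and $Y_n(s,0)=0$.

For $w\in L^2(Q)$, the classical theorem on monotone evolution equations \cite[Chapter 2]{Li69} gives a unique
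$$u\in W:=L^2(0,T;H_0^1(\Omega))\cap H^1(0,T;H^{-1}(\Omega))$$
with $\partial_tu=\dv(Y_n(w,\nabla u)+F(w))+f$ and $u(0)=u_0$. Its norm in $W$ is bounded independently of $w$. By strong monotonicity and dominated convergence, $w\mapsto u$ is continuous on $L^2(Q)$. Since $W$ is compactly embedded in $L^2(Q)$, Schauder's theorem gives a fixed point $u_n\in W$. Set
$$\xi_n:=R_n(u_n,\nabla u_n),\qquad j_n:=a_n(u_n,\xi_n),\qquad J_n:=j_n+\tfrac1n\nabla u_n+F(u_n).$$
Then
\begin{equation}\label{app}
\partial_tu_n=\dv J_n+f,\qquad u_n(0)=u_0,\qquad\nabla u_n=\xi_n+\tfrac1nj_n ,
\end{equation}
and the energy density is
$$e_n:=(J_n-F(u_n))\cdot\nabla u_n=j_n\cdot\xi_n+\tfrac1n|j_n|^2+\tfrac1n|\nabla u_n|^2\ge0 .$$

\begin{lem}\label{Lest}
There is a constant $K$ such that, for all $n$ and all open sets $O\subset\R$,
\begin{equation}\label{est}
\sup_{t\in[0,T]}\|u_n(t)\|_{L^2}^2+\int_Qe_n\le K,\qquad\int_Q\one_O(u_n)\,e_n\le K|O| .
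\end{equation}
\end{lem}

\begin{proof}
Let $H$ be Lipschitz and nondecreasing with $H(0)=0$, and let $B_H(s)=\int_0^sH\ge0$. The function $H'(u_n)F(u_n)\cdot\nabla u_n$ is the divergence of a field with zero boundary values. Testing (\ref{app}) with $H(u_n)$ therefore gives
$$\int_\Omega B_H(u_n(t))+\int_0^t\!\!\int_\Omega H'(u_n)e_n=\int_\Omega B_H(u_0)+\int_0^t\!\!\int_\Omega fH(u_n).$$
For the first estimate take $H(s)=s$. For the second we may assume $|O|<\infty$ and take $H(s)=\int_0^s\one_O$. Then $|H|\le|O|$, so the right side is at most $|O|(\|u_0\|_{L^1}+\|f\|_{L^1})$.
\end{proof}

By Lemmas \ref{Lui} and \ref{Lest}, the sequences $\xi_n$ and $j_n$ are uniformly integrable, and $j_n/n$ and $\nabla u_n/n$ tend to $0$ in $L^2(Q)$. In particular, $u_n$ is bounded in $L^1(0,T;W_0^{1,1})$ and $\partial_tu_n$ is bounded in $L^1(0,T;H^{-k})$ for large $k$. By \cite[Corollary 4]{Si87} and the Dunford--Pettis theorem, a subsequence satisfies
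\begin{align*}
&u_n\to u\ \text{ in }L^1(Q)\text{ and a.e.},\\
&\nabla u_n,\ \xi_n\rightharpoonup\nabla u,\qquad j_n\rightharpoonup\bar\jmath,\qquad J_n\rightharpoonup\bar J:=\bar\jmath+F(u)\quad\text{ in }L^1(Q),
\end{align*}
where $u\in L^1(0,T;W^{1,1}_0)\cap L^\infty(0,T;L^2)$. We shall use repeatedly that weak convergence in $L^1$ is preserved under multiplication by a uniformly bounded, a.e.\ convergent sequence.

After passing to a further subsequence, $(\xi_n,j_n)$ generates a Young measure $(\pi_z)_{z\in Q}$; see \cite{Ba89}. Thus the $\pi_z$ are probability measures on $\R^d\times\R^d$, and
$$\Gamma(u_n,\xi_n,j_n)\rightharpoonup\int\Gamma(u(z),\xi,j)\,d\pi_z(\xi,j)\quad\text{in }L^1(Q)$$
whenever $\Gamma$ is continuous and the left side is uniformly integrable. For a.e.\ $z$, the measure $\pi_z$ has barycenter $(\nabla u(z),\bar\jmath(z))$ and is carried by the closed set
\begin{equation}\label{cone}
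\big\{(\xi,j):\ j\cdot\xi\ge m(|\xi|)|\xi|,\ \ |j|\le M(|\xi|)\big\}.
\end{equation}
Put $\bar e(z):=\int j\cdot\xi\,d\pi_z$. Taking $\Gamma=\min\{|j\cdot\xi|,N\}$ and letting $N\to\infty$, we obtain
\begin{equation}\label{lsc}
\int_Qw\,\bar e\le\liminf_{n\to\infty}\int_Qw_ne_n\qquad\text{if }0\le w_n\le C\text{ and }w_n\to w\text{ a.e.}
\end{equation}
In particular, $\bar e\in L^1(Q)$.

The limit $u$ is not known to be an admissible test function. Instead we compare $u_n$ with affine functions in small cylinders. Truncated test functions go back to Boccardo and Murat \cite{BM92}. Inequalities of the following type were used for elliptic systems by Dolzmann, Hungerb\"uhler and M\"uller \cite{DHM97}.

\begin{lem}\label{Ldc}
We have $\bar e\le\bar\jmath\cdot\nabla u$ a.e.\ in $Q$.
\end{lem}

\begin{proof}
Let $\Lambda:=\bar e+F(u)\cdot\nabla u\in L^1(Q)$. For $z_0=(t_0,x_0)\in Q$, denote by $\langle\cdot\rangle_r$ the mean value over $Q_r:=(t_0-r^2,t_0+r^2)\times B_r(x_0)$. Almost every $z_0$ is a Lebesgue point of $\nabla u$, $\bar J$, $\Lambda$ and $f$ with respect to these cylinders. Fix such a point and let $P:=\nabla u(z_0)$. It suffices to show that $\Lambda(z_0)\le\bar J(z_0)\cdot P$.

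The function $\tilde u:=u-P\cdot(x-x_0)$ satisfies $\partial_t\tilde u=\dv(\bar J-\bar J(z_0))+f$. Let $c(t)$ be the mean of $\tilde u(t)$ with respect to a standard mollifier supported in $B_r(x_0)$. Poincar\'e's inequality bounds $\tilde u-c(t)$, and the equation bounds $c'(t)$. Hence there are constants $c_r$ such that
\begin{equation}\label{poin}
\frac1r\langle|\tilde u-c_r|\rangle_r\le C\big\langle|\nabla u-P|+|\bar J-\bar J(z_0)|+r|f|\big\rangle_r\longrightarrow0\quad(r\to0).
\end{equation}
Put
$$w_n:=\frac{u_n-P\cdot(x-x_0)-c_r}{r},\qquad w:=\frac{\tilde u-c_r}{r}.$$
Choose $0\le\phi_r\in C_c^\infty(Q_r)$ with integral $1$ and $\phi_r+r|\nabla\phi_r|+r^2|\partial_t\phi_r|\le C/|Q_r|$. Testing (\ref{app}) with $r\phi_r\tanh w_n$ gives
\begin{align*}
&\int\phi_r(1-\tanh^2w_n)\big(e_n+F(u_n)\cdot\nabla u_n-J_n\cdot P\big)\\
&\qquad=\int r^2\partial_t\phi_r\,\log\cosh w_n+\int r\big(f\phi_r-J_n\cdot\nabla\phi_r\big)\tanh w_n .
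\end{align*}
Let $n\to\infty$ with $r$ fixed. By (\ref{lsc}),
$$\int\phi_r(1-\tanh^2w)(\Lambda-\bar J\cdot P)\le C\big\langle|w|+r|f|+|\bar J|\,|\tanh w|\big\rangle_r .$$
Now let $r\to0$. We have $|\tanh w|\le\min\{1,|w|\}$, and $\langle|w|\rangle_r\to0$ by (\ref{poin}). Since $z_0$ is a Lebesgue point, the right side tends to $0$ and the left side tends to $\Lambda(z_0)-\bar J(z_0)\cdot P$.
\end{proof}

The second estimate in (\ref{est}) compensates for the lack of continuity in $s$.

\begin{lem}\label{Lgraph}
For a.e.\ $z\in Q$, the measure $\pi_z$ is carried by the graph of $a_0(u(z),\cdot)$.
\end{lem}

\begin{proof}
For $k\ge0$ let
$$\Gamma_k(s,\xi,j):=\min\{1,\ |j\cdot\xi|,\ |j-a_k(s,\xi)|\}.$$
If $n\ge k\ge1$, then $a_n=a_k$ on $C_k\times\R^d$, so $\Gamma_k(u_n,\xi_n,j_n)\le\one_{O_k}(u_n)e_n$. Since $\Gamma_k$ is bounded and continuous, (\ref{est}) yields
$$\int_Q\int\Gamma_k(u,\xi,j)\,d\pi_z\,dz\le K|O_k| .$$
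As $O_k$ is open, $\one_{O_k}(u_n)\one_{O_k}(u)\to\one_{O_k}(u)$ a.e. Hence (\ref{lsc}) and (\ref{est}) give $\int_Q\one_{O_k}(u)\bar e\le K|O_k|$. Finally, $\Gamma_0\le\Gamma_k+\one_{O_k}(s)|j\cdot\xi|$. Letting $k\to\infty$, we find
$$\int_Q\int\Gamma_0(u,\xi,j)\,d\pi_z\,dz=0 .$$
Thus, for a.e.\ $z$ and $\pi_z$-a.e.\ $(\xi,j)$, either $j=a_0(u(z),\xi)$ or $j\cdot\xi=0$. In the second case (\ref{cone}) forces $\xi=j=0$, and this point also lies on the graph.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
(i) Existence. By Lemma \ref{Lgraph} and $(H2)$, for a.e.\ $z$ and all $\eta\in\R^d$,
\begin{align*}
0&\le\int\big(j-a_0(u,\eta)\big)\cdot(\xi-\eta)\,d\pi_z\\
&=\bar e-\bar\jmath\cdot\nabla u+\big(\bar\jmath-a_0(u,\eta)\big)\cdot(\nabla u-\eta).
\end{align*}
The choice $\eta=\nabla u(z)$ and Lemma \ref{Ldc} give $\bar e=\bar\jmath\cdot\nabla u$. Next take $\eta=\nabla u(z)-\eps\zeta$ with $\zeta\in\R^d$, divide by $\eps$ and let $\eps\downarrow0$. Since $a_0(s,\cdot)$ is continuous, we obtain $\bar\jmath=j_u$. Therefore
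$$\bar J=J_u,\qquad j_u\cdot\nabla u=\bar e\in L^1(Q).$$

Let $H$ and $\phi$ be as in Definition \ref{D}. Then $H(u_n)\phi\in L^2(0,T;H^1_0)$, and (\ref{app}) gives
\begin{align*}
&\int_QH'(u_n)\phi\,\big(e_n+F(u_n)\cdot\nabla u_n\big)+\int_QH(u_n)J_n\cdot\nabla\phi\\
&\qquad=\int_Q\big(B_H(u_n)-B_H(u_0)\big)\partial_t\phi+\int_QfH(u_n)\phi .
\end{align*}
We apply (\ref{lsc}) to the term containing $e_n$. All other terms converge, and (\ref{ent}) follows.

(ii) Uniqueness. Apply Theorem \ref{T2} with $b(s)=s$. \qed

\subsection{Proof of Theorem \ref{T2}}

From now on only $(H1)$ and $(H2)$ are assumed. Let $U\subset\R\times\R^d$ be open. We call $u$ \emph{admissible} in $U$ if $u$, $\nabla u$, $b(u)$, $j_u$, $j_u\cdot\nabla u$ and $F^*(u)$ are locally integrable in $U$. We shall use the following property of Sobolev functions \cite[Theorem 6.19]{LL01}, applied for a.e.\ $t$:
\begin{equation}\label{null}
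\nabla u=0\ \text{ a.e.\ on }u^{-1}(N)\quad\text{for every Borel set }N\subset\R\text{ with }|N|=0 .
\end{equation}
For $0<\delta\le1$ let $\psi_\delta\ge0$ be a standard even mollifier on $\R$, supported in $[-\delta,\delta]$, and let $\Theta_\delta(r):=\int_{-\infty}^r\psi_\delta$.

We follow Kruzhkov's method of doubling the variables \cite{Kr70}, as adapted to second order equations by Carrillo \cite{Ca99}. In double integrals, $u$ and $f$ are evaluated at $z=(t,x)$, and $v$ and $g$ at $z'=(t',x')$. The next lemma replaces the structure conditions of \cite{Ot96,CW99}. The idea of averaging in space at a fixed level is familiar from the kinetic method, which Chen and Perthame \cite{CP03} applied to diffusive fluxes that are linear in the gradient. It also appears in Bousquet's work \cite{Bo23} on autonomous variational integrals.

\begin{lem}\label{Llevel}
Let $u$ and $v$ be admissible in $U$, let $0\le\omega\in C_c^\infty(U)$, and put
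$$I_\delta(\omega):=\iint\omega(z)\omega(z')\,\psi_\delta(u-v)\,(J_u-J_v)\cdot(\nabla u-\nabla v)\,dz\,dz' .$$
Then $\liminf_{\delta\to0}I_\delta(\omega)\ge0$. Moreover, for all $\delta\le 1$,
\begin{equation}\label{low}
I_\delta(\omega)\ge-\|\nabla\omega\|_{L^1}\int\omega\,\big(|j_u|+|j_v|+2F^*(u)+2F^*(v)\big).
\end{equation}
\end{lem}

\begin{proof}
Write $I_\delta(\omega)=I^0_\delta+I^F_\delta$ according to $a=a_0+F$. Both integrals converge absolutely. Indeed, the mixed terms are products of an integrable function of $z$ and an integrable function of $z'$. Also, $|F(u)|\le F^*(v)$ and $|F(v)|\le F^*(u)$ wherever $\psi_\delta(u-v)\ne0$.

\textbf{The diffusive part.} Consider the image of the measure $\omega\one_{\{\nabla u\ne0\}}dz$ under the map $(u,\nabla u)$. By (\ref{null}), its first marginal is absolutely continuous. Hence it disintegrates as $\mu_s(d\xi)\,ds$, where the $\mu_s$ are finite measures on $\R^d$. Define
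\begin{align*}
L_u(s)&:=\mu_s(\R^d),& N_u(s)&:=\int\xi\,d\mu_s,\\
A_u(s)&:=\int a_0(s,\xi)\,d\mu_s,& E_u(s)&:=\int a_0(s,\xi)\cdot\xi\,d\mu_s .
\end{align*}
These four functions belong to $L^1(\R)$. We have $L_u,E_u\ge0$ and $\|A_u\|_{L^1}\le\int\omega|j_u|$. Define $\nu_s$ and $L_v,N_v,A_v,E_v$ from $v$ in the same way.

The function $N_u$ is bounded. To see this, let $\gamma\in C_c(\R)$ and $G(r)=\int_{-\infty}^r\gamma$. Then
$$\Big|\int\gamma N_u\,ds\Big|=\Big|\int\omega\,\nabla G(u)\Big|=\Big|\int G(u)\nabla\omega\Big|\le\|\gamma\|_{L^1}\|\nabla\omega\|_{L^1}.$$
The same applies to $v$, so
\begin{equation}\label{N}
|N_u|,\ |N_v|\le\|\nabla\omega\|_{L^1}\quad\text{a.e.\ on }\R .
\end{equation}

Now expand the product in $I^0_\delta$. The terms $j_u\cdot\nabla u$ and $j_v\cdot\nabla v$ are nonnegative. The terms $j_u\cdot\nabla v$ and $j_v\cdot\nabla u$ vanish unless both gradients are nonzero. Restricting the integration to the pairs where both gradients are nonzero, we get
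$$I^0_\delta\ge\int_\R\Big(E_u\,(\psi_\delta*L_v)+E_v\,(\psi_\delta*L_u)-A_u\cdot(\psi_\delta*N_v)-A_v\cdot(\psi_\delta*N_u)\Big)ds .$$
By (\ref{N}), this gives $I^0_\delta\ge-\|\nabla\omega\|_{L^1}\int\omega(|j_u|+|j_v|)$. As $\delta\to0$, all four convolutions converge a.e. We apply Fatou's lemma to the first two terms. By (\ref{N}), dominated convergence applies to the last two. Therefore
\begin{align*}
\liminf_{\delta\to0}I^0_\delta&\ge\int_\R\big(E_uL_v+E_vL_u-A_u\cdot N_v-A_v\cdot N_u\big)\,ds\\
&=\int_\R\iint\big(a_0(s,\xi)-a_0(s,\eta)\big)\cdot(\xi-\eta)\,d\mu_s(\xi)\,d\nu_s(\eta)\,ds\ \ge\ 0,
\end{align*}
where the last step is $(H2)$.

\textbf{The convective part.} Let
$$G_\delta(s,r):=\int_{-\infty}^r\psi_\delta(s-\sigma)\big(F(s)-F(\sigma)\big)d\sigma,\qquad o_\delta(s):=\max_{|\sigma-s|\le\delta}|F(s)-F(\sigma)| .$$
Then $|G_\delta(s,r)|\le o_\delta(s)\le2F^*(s)$, and
$$\psi_\delta(u-v)\big(F(u)-F(v)\big)\cdot(\nabla u-\nabla v)=-\dv_xG_\delta(v,u)-\dv_{x'}G_\delta(u,v).$$
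Integration by parts gives
$$|I^F_\delta|\le\|\nabla\omega\|_{L^1}\int\omega\,\big(o_\delta(u)+o_\delta(v)\big).$$
This completes the proof of (\ref{low}). It also shows that $I^F_\delta\to0$, by continuity of $F$ and dominated convergence.
\end{proof}

For admissible $u,v$ and $H\in\cH$ we introduce the distributions
\begin{align*}
\cE_H[u]&:=\partial_tB_H(u)-\dv\big(H(u)J_u\big)+H'(u)J_u\cdot\nabla u,\\
\cK[u,v]&:=\partial_t\big(b(u)-b(v)\big)^+-\dv\big(\one_{\{u>v\}}(J_u-J_v)\big).
\end{align*}
Note that $\cE_H[u]$ is linear in $H$.

We need to know how the flux in $\cK$ behaves under translations. Write $w^\sigma:=w(\cdot+\sigma)$ for $\sigma\in\R^{1+d}$. Let $f,g\in L^1_{\rm loc}$, let $S$ be as in (\ref{R}), and let $\chi=\chi_{\sigma,\sigma'}$ satisfy
$$\one_{\{u^\sigma>v^{\sigma'}\}}\le\chi\le\one_{\{u^\sigma\ge v^{\sigma'}\}} .$$
As $\sigma,\sigma'\to0$, the function $\chi$ tends to $\one_{\{u>v\}}$ locally in measure on $\{u\ne v\}$. On $\{u=v\}$ we have $\nabla u=\nabla v$ a.e., and hence $J_u=J_v$ a.e. It follows that, in $L^1_{\rm loc}$,
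\begin{equation}\label{trans}
\chi\,(J_u^\sigma-J_v^{\sigma'})\to\one_{\{u>v\}}(J_u-J_v),\qquad\big(\chi\,(f^\sigma-g^{\sigma'})-S\big)^+\to0 .
\end{equation}

\begin{lem}\label{Lkato}
Let $u,v$ be admissible in $U$, let $f,g\in L^1_{\rm loc}(U)$, and let $\kappa\ge0$ be a Radon measure on $U$. Suppose that
$$\cE_H[u]\le H(u)f+\kappa,\qquad\cE_{H-1}[v]\le(H(v)-1)g+\kappa\qquad\text{in }U$$
for all $H\in\cH$ with $0\le H\le1$. Then $\cK[u,v]\le S+2\kappa$ in $U$.
\end{lem}

\begin{proof}
Let $0\le\phi\in C_c^\infty(U)$, and let $\varrho_\eps\ge0$ be a standard mollifier on $\R^{1+d}$. For small $\eps$, the function
$$\Phi(z,z'):=\int\phi(y)\varrho_\eps(z-y)\varrho_\eps(z'-y)\,dy$$
belongs to $C_c^\infty(U\times U)$. Test the first inequality with $\Phi(\cdot,z')$, taking $H=\Theta_\delta(\cdot-v(z'))$. Test the second with $\Phi(z,\cdot)$, taking $H=\Theta_\delta(\cdot-u(z))$, so that $H(v)-1=-\Theta_\delta(u-v)$. Additive constants in $B_H$ play no role, so we may use the primitives
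$$B^1_\delta:=\int_v^u\Theta_\delta(r-v)\,db(r),\qquad B^2_\delta:=\int_v^u\Theta_\delta(u-r)\,db(r).$$
Both are bounded by $|b(u)-b(v)|$ and tend to $(b(u)-b(v))^+$ as $\delta\to0$.

Abbreviate $\Theta=\Theta_\delta(u-v)$ and $\psi=\psi_\delta(u-v)$. Integrating each inequality in the remaining variable and adding, we obtain
\begin{equation}\label{dbl}
\begin{split}
&\iint\Big(-B^1_\delta\partial_t\Phi-B^2_\delta\partial_{t'}\Phi+\Theta\,(J_u\cdot\nabla_x\Phi-J_v\cdot\nabla_{x'}\Phi)\\
&\qquad+\psi\,(J_u\cdot\nabla u+J_v\cdot\nabla v)\Phi-\Theta\,(f-g)\Phi\Big)\le2\int\phi*\varrho_\eps\,d\kappa .
\end{split}
\end{equation}
Integration by parts in $x'$ and in $x$, respectively, gives
\begin{align*}
\iint\Theta\,J_u\cdot\nabla_{x'}\Phi&=\iint\psi\,J_u\cdot\nabla v\,\Phi,\\
\iint\Theta\,J_v\cdot\nabla_x\Phi&=-\iint\psi\,J_v\cdot\nabla u\,\Phi .
\end{align*}
Hence the terms of (\ref{dbl}) that contain $J_u$ or $J_v$ add up to
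$$\iint\Theta\,(J_u-J_v)\cdot(\nabla_x+\nabla_{x'})\Phi+\int\phi(y)\,I_\delta\big(\varrho_\eps(\cdot-y)\big)\,dy .$$

Let $\delta\to0$ with $\eps$ fixed. By (\ref{low}), the last integrand is bounded below uniformly in $y$ and $\delta$. By Lemma \ref{Llevel} and Fatou's lemma, the lower limit of its integral is nonnegative. All other terms converge by dominated convergence.

Applying $\partial_t+\partial_{t'}$ or $\nabla_x+\nabla_{x'}$ to $\Phi$ amounts to differentiating $\phi$. Substitute $z=y+\sigma$ and $z'=y+\sigma'$, and let $\chi:=\one_{\{u^\sigma>v^{\sigma'}\}}+\frac12\one_{\{u^\sigma=v^{\sigma'}\}}$. We conclude that the average of
$$\int\Big(-\big(b(u^\sigma)-b(v^{\sigma'})\big)^+\partial_t\phi+\chi\,(J_u^\sigma-J_v^{\sigma'})\cdot\nabla\phi-\chi\,(f^\sigma-g^{\sigma'})\phi\Big)dy$$
with respect to $\varrho_\eps(\sigma)\varrho_\eps(\sigma')\,d\sigma\,d\sigma'$ is at most $2\int\phi*\varrho_\eps\,d\kappa$. Now let $\eps\to0$ and use (\ref{trans}).
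\end{proof}

For the rest of this section, $u$ and $v$ are as in Theorem \ref{T2}. We extend $u,v,f,g$ by zero to $\Sigma:=(0,T)\times\R^d$. Then $u$ and $v$ are admissible in $\Sigma$. At the boundary we treat positive and negative parts separately, as in \cite{Ca99}.

\begin{lem}\label{Lbd}
We have $\cK[u,v]\le S$ in $\Sigma$.
\end{lem}

\begin{proof}
By (\ref{ent}) and Lemma \ref{Lkato} with $\kappa=0$, the inequality holds in $Q$. It suffices to show that $\cK[u,v]$ is bounded above in $\Sigma$ by a Radon measure carried by $Q$. Indeed, $\cK[u,v]$ is then a signed Radon measure whose restriction to $\Sigma\setminus Q$ is nonpositive.

\textbf{Claim 1.} For $H\in\cH$ with $0\le H\le1$,
\begin{equation}\label{plus}
\cE_H[u^+]\le|f|,\qquad\cE_H[v^+]\le|g|\qquad\text{in }\Sigma .
\end{equation}

Choose $\theta_\delta\in\cH$ with $\theta_\delta=0$ on $(-\infty,0]$ and $\theta_\delta=1$ on $[\delta,\infty)$. The product $H\theta_\delta$ belongs to $\cH$ and vanishes at $0$. Hence (\ref{ent}) gives $\cE_{H\theta_\delta}[u]\le|f|$ in $\Sigma$. The part of this distribution that contains $\theta_\delta'$ is
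$$H(u)\theta_\delta'(u)\,j_u\cdot\nabla u+\dv\int_0^uH(r)\theta_\delta'(r)F(r)\,dr .$$
The first term is nonnegative. The field under the divergence is bounded by $\max_{[0,\delta]}|F|$, which tends to $0$. Since $J_{u^+}=\one_{\{u>0\}}J_u$, the remaining part converges to $\cE_H[u^+]$ as $\delta\to0$. The same argument applies to $v$, and the claim follows.

Taking $H=1$, we see that $\lambda:=|g|-\cE_1[v^+]$ is a nonnegative Radon measure on $\Sigma$. By (\ref{plus}) and linearity in $H$,
\begin{equation}\label{super}
\cE_{H-1}[v^+]\le\lambda\qquad\text{for }H\in\cH,\ 0\le H\le1 .
\end{equation}

\textbf{Claim 2.} $\cK[u^+,v^+]\le2|f|+2\lambda|_Q$ in $\Sigma$.

In $Q$ this follows from (\ref{plus}), (\ref{super}) and Lemma \ref{Lkato}. Outside $(0,T)\times\overline\Omega$ the left side vanishes. Since $\Omega$ is Lipschitz, each point of $\partial\Omega$ is the center of an open ball $D$ with the following property: for some vector $e$ and all small $h>0$, the compact set
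$$D_h:=\{x\in\overline D:\ x+he\in\overline\Omega\}$$
is contained in $\Omega$. Let $\sigma=(0,he)$. We apply Lemma \ref{Lkato} in $Q$ to $(u^+)^\sigma$ and $v^+$, with zero sources and $\kappa=|f^\sigma|+\lambda$. This gives
$$\cK[(u^+)^\sigma,v^+]\le2|f^\sigma|+2\lambda\quad\text{in }Q .$$
For $x\in D\setminus D_h$ we have $(u^+)^\sigma=0\le v^+$, so both functions differentiated in $\cK[(u^+)^\sigma,v^+]$ vanish there. Choose $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ near $D_h$. For $0\le\phi\in C_c^\infty((0,T)\times D)$ we obtain
$$\big\langle\cK[(u^+)^\sigma,v^+],\phi\big\rangle=\big\langle\cK[(u^+)^\sigma,v^+],\zeta\phi\big\rangle\le2\int|f^\sigma|\phi+2\int_Q\phi\,d\lambda .$$
Let $h\to0$ and use (\ref{trans}). A partition of unity completes the proof of Claim 2.

The functions $-v$ and $-u$ are entropy solutions for the nonlinearities $-b(-s)$ and $-a(-s,-\xi)$, which satisfy the same assumptions. Claim 2, applied to this pair, shows that $\cK[u\wedge0,v\wedge0]$ is also bounded above by a Radon measure carried by $Q$. Finally, $b(0)=0$ and $a(0,0)=0$ give
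$$\cK[u,v]=\cK[u^+,v^+]+\cK[u\wedge0,v\wedge0],$$
and the lemma follows.
\end{proof}

\begin{lem}\label{Linit}
Every entropy solution satisfies
$$\lim_{h\to0}\frac1h\int_0^h\|b(u(t))-b(u_0)\|_{L^1}\,dt=0 .$$
\end{lem}

\begin{proof}
By approximation we may take $\phi=(1-t/h)^+\varphi(x)$ in (\ref{ent}). This gives
$$\limsup_{h\to0}\frac1h\int_0^h\!\!\int_\Omega B_H(u)\varphi\le\int_\Omega B_H(u_0)\varphi .$$
Let $k\in\R$ and $H=2\Theta_\delta(\cdot-k)-1$. As $\delta\to0$, $B_H(s)$ tends to $|b(s)-b(k)|-|b(k)|$ uniformly in $s$. Hence
\begin{equation}\label{ini}
\limsup_{h\to0}\frac1h\int_0^h\!\!\int_\Omega|b(u)-b(k)|\varphi\le\int_\Omega|b(u_0)-b(k)|\varphi
\end{equation}
for $0\le\varphi\in C_c^\infty(\Omega)$. If $k=0$, then $H(0)=0$, and (\ref{ini}) holds for all $0\le\varphi\in C^\infty(\R^d)$.

Let $\eps>0$. Approximate $b(u_0)$ in $L^1$ by $\sum_{i=1}^Nb(k_i)\one_{Z_i}$, with disjoint compact sets $Z_i\subset\Omega$. Then approximate the $\one_{Z_i}$ by functions $\varphi_i\in C_c^\infty(\Omega;[0,1])$ with disjoint supports. With $k_0=0$ and $\varphi_0=1-\sum_{i\ge1}\varphi_i$, we can thus arrange that
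$$\sum_{i=0}^N\int_\Omega|b(u_0)-b(k_i)|\varphi_i<\eps .$$
By (\ref{ini}) and the triangle inequality, the upper limit of the expression in the lemma is at most $2\eps$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
In Lemma \ref{Lbd} take test functions that do not depend on $x$ near $\overline\Omega$. It follows that
$$t\longmapsto\int_\Omega\big(b(u(t))-b(v(t))\big)^+-\int_0^t\!\!\int_\Omega S$$
agrees a.e.\ with a nonincreasing function. By Lemma \ref{Linit}, its limit as $t\downarrow0$ is $\int_\Omega(b(u_0)-b(v_0))^+$. This proves (\ref{contr}). The other assertions follow from $S\le(f-g)^+$ and from exchanging $u$ and $v$. \qed

\section{Applications to concrete equations}

We begin with a criterion for (\ref{ent}). Its proof is the convexity argument of \cite{AL83}; see also \cite{Ot96,CW99}.

\begin{lem}\label{Lweak}
Assume $(H1)$, and let the data be as in Definition \ref{D}. Let $1<p<\infty$ and $p'=p/(p-1)$. Suppose that $u\in L^p(0,T;W_0^{1,p}(\Omega))$ satisfies $(\ref{weak})$, with $b(u)\in L^1(Q)$ and $J_u,F^*(u)\in L^{p'}(Q)$. Then $u$ is an entropy solution.
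\end{lem}

\begin{proof}
The integrability conditions follow from H\"older's inequality. Let $H$ and $\phi$ be as in Definition \ref{D}. Then $\zeta:=H(u)\phi$ is bounded, belongs to $L^p(0,T;W^{1,p}_0)$ and vanishes near $t=T$. Set $\zeta=0$ for $t>T$ and $u(t)=u_0$ for $t<0$, and let
$$\zeta_h(t):=\frac1h\int_t^{t+h}\zeta(\tau)\,d\tau .$$
We can approximate $\zeta$, in $L^p(0,T;W_0^{1,p})$ and a.e., by uniformly bounded functions in $C_c^\infty(Q)$. Hence $\zeta_h$ may be used in (\ref{weak}). Since $H$ and $b$ are nondecreasing, $(b(r)-b(s))H(r)\ge B_H(r)-B_H(s)$. Therefore
\begin{align*}
\int_Q(J_u\cdot\nabla\zeta_h-f\zeta_h)&=-\frac1h\int_Q\big(b(u(t))-b(u(t-h))\big)H(u(t))\phi(t)\\
&\le-\frac1h\int_Q\big(B_H(u(t))-B_H(u(t-h))\big)\phi(t)\\
&=\int_Q\big(B_H(u)-B_H(u_0)\big)\frac{\phi(t+h)-\phi(t)}h .
\end{align*}
Letting $h\to0$ gives (\ref{ent}).
\end{proof}

The first example concerns the elliptic-parabolic equations of Alt and Luckhaus.

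\begin{exa}\label{E1}
Let $b$ be continuous and nondecreasing. Assume $(H1)$, $(H2)$ and, for some $1<p<\infty$,
$$|a(s,\xi)|\le C\big(1+|s|^{p-1}+|\xi|^{p-1}\big).$$
Let $u,v\in L^p(0,T;W_0^{1,p}(\Omega))$, with $b(u),b(v)\in L^1(Q)$, be distributional solutions of $(\ref{eq})$ for data as in Definition \ref{D}. Then $(\ref{contr})$ holds. In particular, $b(u)=b(v)$ if the data coincide.
\end{exa}

\begin{proof}
The growth condition gives $J_u,F^*(u)\in L^{p'}(Q)$, and likewise for $v$. Apply Lemma \ref{Lweak} and Theorem \ref{T2}.
\end{proof}

\begin{rem}
A simple flux covered by Example \ref{E1} is
$$a(s,\xi)=\big(\alpha(s)+|\xi|^2\big)^{(p-2)/2}\xi,$$
with any bounded Borel function $\alpha\ge0$. Here and below, such expressions are set equal to $0$ at $\xi=0$. To our knowledge, uniqueness is new even for a general continuous $\alpha$.
\end{rem}

We turn to growth that depends on the solution.

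\begin{exa}[Parabolic $p(u)$-Laplace equation]\label{E2}
Let $d\ge1$, let $p:\R\to[p_-,p_+]$ be a Borel function with $1<p_-\le p_+<\infty$, and let $F$ be bounded and continuous. For all $u_0\in L^2(\Omega)$ and $f\in L^2(Q)$, the problem
$$\partial_tu=\dv\big(|\nabla u|^{p(u)-2}\nabla u+F(u)\big)+f,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0,$$
has a unique entropy solution. It satisfies $|\nabla u|^{p(u)}\in L^1(Q)$ and solves the equation in the sense of distributions. The solution map is order preserving and satisfies the $L^1$ estimate of Theorem \ref{T2}.
\end{exa}

\begin{proof}
The map $\xi\mapsto|\xi|^{p(s)-2}\xi$ is the gradient of a convex $C^1$ function, so $(H1)$ and $(H2)$ hold. Conditions $(H3)$ and $(H4)$ hold with
\begin{equation}\label{mM}
m(r)=\min\{r^{p_--1},r^{p_+-1}\},\qquad M(r)=\max\{r^{p_--1},r^{p_+-1}\}.
\end{equation}
Apply Theorems \ref{T1} and \ref{T2}.
\end{proof}

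\begin{rem}
(1) The exponent may cross the dimension and may jump. For instance, it may take one value for $u>0$ and another for $u\le0$.

(2) If a distributional solution belongs to $L^{p_+}(0,T;W_0^{1,p_+}(\Omega))$, then its flux belongs to $L^{p_+'}(Q)$. By Lemma \ref{Lweak}, it is the entropy solution.
\end{rem}

\begin{exa}\label{E3}
Let $p_1,\dots,p_d:\R\to[p_-,p_+]\subset(1,\infty)$ and $\alpha:\R\to[0,\infty)$ be bounded Borel functions, and let $1<p<q<\infty$. The conclusions of Theorems \ref{T1} and \ref{T2} hold for each of the equations
\begin{align*}
\partial_tu&=\sum_{i=1}^d\partial_i\big(|\partial_iu|^{p_i(u)-2}\partial_iu\big)+f,\\
\partial_tu&=\dv\big(|\nabla u|^{p-2}\nabla u+\alpha(u)|\nabla u|^{q-2}\nabla u\big)+f,\\
\partial_tu&=\dv\big(e^{\alpha(u)|\nabla u|^2}\nabla u\big)+f .
\end{align*}
No restriction on $p_+/p_-$ or $q/p$ is needed.
\end{exa}

\begin{proof}
In each case $a(s,\cdot)$ is the gradient of a convex $C^1$ function, and $F=0$. For the first equation, let $m$ and $M$ be as in (\ref{mM}). Some component of $\xi$ has modulus at least $|\xi|/\sqrt d$, so
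$$a(s,\xi)\cdot\xi\ge m\big(|\xi|/\sqrt d\big)\,|\xi|/\sqrt d,\qquad|a(s,\xi)|\le\sqrt d\,M(|\xi|).$$
For the second equation take $m(r)=r^{p-1}$ and $M(r)=r^{p-1}+(\sup\alpha)\,r^{q-1}$. For the third take $m(r)=r$ and $M(r)=re^{(\sup\alpha)r^2}$.
\end{proof}

Finally we consider the stationary problem
\begin{equation}\label{stat}
\lambda u-\dv a(u,\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $\lambda\ge0$ is a constant. By an entropy solution of (\ref{stat}) we mean a time independent entropy solution of (\ref{eq}) with $b=0$ and source $f-\lambda u$. For the $p(u)$-Laplacian with bounded right side, the next result removes the condition $\inf p>d$ of \cite{ABO10,CO19}, as well as the continuity of $p$.

\begin{exa}[Stationary problems]\label{E4}
Assume $(H1)$--$(H4)$. For every $\lambda\ge0$ and $f\in L^\infty(\Omega)$, problem $(\ref{stat})$ has an entropy solution. If $u$ and $v$ are entropy solutions with right sides $f$ and $g$, then
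$$\lambda\int_\Omega(u-v)^+\le\int_\Omega(f-g)^+ .$$
In particular, the entropy solution is unique when $\lambda>0$.
\end{exa}

\begin{proof}
Theorem \ref{T2} with $b=0$ gives
$$0\le\int_{\{u>v\}}\big(f-g-\lambda(u-v)\big)+\int_{\{u=v\}}(f-g)^+,$$
which implies the stated inequality.

For existence we repeat Section 2.1 without the time variable. For $w\in L^2(\Omega)$, the strongly monotone equation
$$\lambda u-\dv\big(Y_n(w,\nabla u)+F(w)\big)=f$$
has a unique solution in $H_0^1(\Omega)$. It is bounded there independently of $w$ and depends continuously on $w$. Schauder's theorem gives $u_n\in H^1_0(\Omega)$ with $\lambda u_n-\dv J_n=f$. Testing with $u_n$, and using Poincar\'e's inequality and Lemma \ref{Lui}, we get
$$\int_\Omega e_n\le C\|f\|_{L^\infty}\int_\Omega\big(|\xi_n|+|j_n|\big)\le\frac12\int_\Omega e_n+C' .$$
Testing with $H(u_n)$, where $H(s)=\int_0^s\one_O$, gives
$$\int_\Omega\one_O(u_n)e_n\le\|f\|_{L^1}|O|,$$
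because $\lambda u_nH(u_n)\ge0$. Thus $u_n$ is bounded in $W_0^{1,1}(\Omega)$, and a subsequence converges in $L^1(\Omega)$ and a.e. The sources $f-\lambda u_n$ then converge in $L^1(\Omega)$.

In the proof of Lemma \ref{Ldc} we replace cylinders by balls and (\ref{poin}) by the usual Poincar\'e inequality; the term with $\partial_t\phi_r$ is absent. Lemma \ref{Lgraph} and the passage to the limit in the proof of Theorem \ref{T1} are unchanged.
\end{proof}

\end{document}
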